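# Bôcher's theorem for Lévy-type operators: a characterization of the singular sets

Claude

*Autonomous unpublished manuscript*

**Abstract.** Klimsiak proved a Bôcher theorem across polar sets for Lévy operators with Lipschitz drift, assuming strong Feller resolvents. We remove that assumption and show that the theorem holds across a compact null set if and only if the set is essentially polar. We show that compact sets of σ-finite $\mathcal H^{d-2}$ measure are always essentially polar. So in dimension $d\ge2$, Bôcher's theorem for an isolated singularity holds for every Lévy operator and every Lipschitz drift. For the fractional Laplacian we lower the regularity of the drift to the sharp Hölder threshold. These results rest on a necessary and sufficient condition valid for all Lévy-type operators with bounded measurable coefficients.

## 1. Introduction and results

Throughout, $D\subset\mathbb R^d$ is bounded and open, $K\subset D$ is compact, and $U=D\setminus K$. Let
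$$A\phi(x)=l\cdot\nabla\phi+\tfrac12\operatorname{tr}(QD^2\phi)+\int\big(\phi(x+z)-\phi(x)-1_{|z|<1}\,z\cdot\nabla\phi(x)\big)\nu(dz)$$
be the generator of a Lévy process $Z$, and let $A^*$ be the generator of $-Z$. For bounded Borel $b$ and $q$ on $\mathbb R^d$ put
$$\mathcal Pu=-Au+\operatorname{div}(bu)+qu,\qquad \langle\mathcal Pu,\phi\rangle=\int_{\mathbb R^d}u\,(-A^*\phi-b\cdot\nabla\phi+q\phi)\,dx .$$
If $\operatorname{div}b$ is bounded, for instance if $b$ is Lipschitz, this includes $-Au+b\cdot\nabla u+cu$ for every bounded $c$.

Let $\lambda$ be a signed Radon measure on $D$ with $|\lambda|(K)=0$. This is only a normalization, since the inequality below does not see $\lambda|_K$. A Borel function $u:\mathbb R^d\to\mathbb R$ is a **supersolution off $K$** if:

* $u\ge0$ a.e. in $D$, and $u\in L^1_{loc}(U)$;
* $uA^*\phi\in L^1(\mathbb R^d)$ for $\phi\in C_c^\infty(U)$, and $u^-A^*\phi\in L^1(\mathbb R^d)$ for $\phi\in C_c^\infty(D)$;
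* $\mu:=\mathcal Pu+\lambda\ge0$ in $\mathcal D'(U)$.

We say that $u$ **extends across $K$** if $u\in L^1_{loc}(D)$, $uA^*\phi\in L^1(\mathbb R^d)$ for all $\phi\in C_c^\infty(D)$, the measure $\mu$ has finite mass near $K$, and
$$\mathcal Pu+\lambda=\mu+\sigma\quad\text{in }\mathcal D'(D)\tag{1}$$
for a finite measure $\sigma\ge0$ carried by $K$.

### 1.1 Previous results

Bôcher [4] and Brezis and Lions [6] treated the Laplacian with $K$ a point. The fractional Laplacian $(-\Delta)^{\alpha/2}$ was treated in [14] and [12]; the second paper allows a $C^1$ drift when $\alpha>1$.

The most general result I know is due to Klimsiak [9, Theorem 6.6]. He proves (1) for $-A+b\cdot\nabla$ with $b$ Lipschitz, assuming that:

* the resolvents of the operator and of its dual are strong Feller;
* $K$ is polar, that is, it is hit at a positive time from no starting point;
* $u\ge0$ on all of $\mathbb R^d$, and $u\in L^1_{loc}(\mathbb R^d)$ if $\nu\ne0$.

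Two papers of 2026 weaken the assumptions on $u$ for particular operators, with $b=0$ and $K$ a point. Li, Wang and Xie [13, Theorem 1.2] treat $-\Delta+(-\Delta)^{\alpha/2}+c$ and require $u\ge0$ only in $D$. Dunst and Klimsiak [7] treat $-Au=u^p$ for nondegenerate strictly stable $A$ and obtain integrability near the point as a conclusion.

### 1.2 New results for Lévy operators

For bounded Lipschitz $b$, define the flow of $A-b\cdot\nabla$ and the dual flow by
$$\Phi_t(x)=x-\int_0^tb(\Phi_s(x))\,ds+Z_t,\qquad \Psi_t(x)=x+\int_0^tb(\Psi_s(x))\,ds-Z_t .$$
A set $S$ is **essentially polar** if $\mathbb P(\Phi_t(x)\in S\text{ for some }t\ge0)=0$ for Lebesgue-a.e. $x$. Polar sets are essentially polar. We also use the condition
$$Q\neq0\quad\text{or}\quad 0\in\operatorname{supp}\nu .\tag{N}$$

**Theorem 1.** *Let $A$ be any Lévy operator, let $b$ be bounded and Lipschitz, and let $K$ have Lebesgue measure zero. The following are equivalent.*

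1. *$K$ is essentially polar.*
2. *For all $q$ and $\lambda$, every supersolution off $K$ that lies in $L^1_{loc}(D)$ extends across $K$.*

*Under* (N), *the words "that lies in $L^1_{loc}(D)$" can be deleted.*

**Theorem 2.** *Let $d\ge2$, let $A$ be any Lévy operator, and let $b$ be bounded and Lipschitz. Every compact set of σ-finite $\mathcal H^{d-2}$ measure is essentially polar. In particular, statement 2 of Theorem 1 always holds when $K$ is a point.*

Theorem 1 removes the strong Feller hypothesis, replaces polarity by a weaker condition that is also necessary, and includes both 2026 refinements. For example, it applies to a point for $A=\partial_1^2$ in $\mathbb R^2$, where the resolvent is not strong Feller and points are not polar. When $b=0$, Theorem 2 is classical for $A=\Delta$, and for a single point it is the Kesten–Bretagnolle theorem [3, Chapter II].

The next result goes below Lipschitz drifts.

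**Theorem 3.** *Let $A=-(-\Delta)^{\alpha/2}$ with $0<\alpha<2$, and let $b$ be bounded and Borel. If $\alpha\le1$, assume that*
$$\sup_{|x-y|\le r}|b(x)-b(y)|=o(r^{1-\alpha})\qquad(r\to0).\tag{2}$$
*If $\dim_HK<d-\max(1,\alpha)$, then every supersolution off $K$ extends across $K$.*

Section 8 shows that $o$ cannot be replaced by $O$ in (2), even for a point, and that the dimension threshold cannot be raised.

We also obtain Bôcher's decomposition, although a Green function need not exist. For Lipschitz $b$, open $V\Subset D$ and a measure $\gamma\ge0$, define the measure
$$G_V\gamma(B)=\int_V\gamma(dy)\,\mathbb E\int_0^{\tau_V}e^{-\int_0^tq(\Psi_s(y))ds}\,1_B(\Psi_t(y))\,dt,$$
where $\tau_V$ is the exit time of $\Psi_\cdot(y)$ from $V$.

**Theorem 4.** *Let $b$ be bounded and Lipschitz, and let $u\ge0$ on $\mathbb R^d$ be a supersolution that extends across $K$. If $G_V\lambda^+$ is a finite measure, then so is $G_V(\mu+\sigma+\lambda^-)$, and*
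$$u\,dx=h+G_V\mu+G_V\sigma-G_V\lambda,$$
*where $h$ is a nonnegative measure with $\mathcal Ph=0$ in $\mathcal D'(V)$.*

If $\lambda=\mu=0$ and $K=\{x_0\}$, this reads $u=h+aG_V\delta_{x_0}$ with $a\ge0$. Both terms are then functions, since they are dominated by $u$. Under the strong Feller hypothesis, [9] also gives a pointwise version with $h$ a Poisson integral. We do not claim that version in general.

### 1.3 The general theorem

Consider
$$\mathcal L\phi(x)=\tfrac12\operatorname{tr}(a(x)D^2\phi)+\beta(x)\cdot\nabla\phi+\int\big(\phi(y)-\phi(x)-1_{|y-x|<1}(y-x)\cdot\nabla\phi(x)\big)N(x,dy).\tag{3}$$
We assume only that $a\ge0$, $\beta$ and the kernel $N\ge0$ are Borel, and that the characteristics are bounded:
$$\sup_x\Big(|a(x)|+|\beta(x)|+\int1\wedge|y-x|^2\,N(x,dy)\Big)<\infty .$$
A Radon measure $m\ge0$ on $U$ is *admissible* if $\mathcal L\phi\in L^1(m)$ for all $\phi\in C_c^\infty(U)$. Finite measures are admissible. We write $\langle\mathcal L^*m,\phi\rangle=\int_U\mathcal L\phi\,dm$.

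A *stopped solution* is an adapted càdlàg process $X$, together with a stopping time $\tau$, such that $\mathbb E\tau<\infty$, $X_t=X_{t\wedge\tau}$, and
$$\phi(X_t)-\int_0^{t\wedge\tau}\mathcal L\phi(X_s)\,ds$$
is a martingale for each $\phi\in C_c^\infty(\mathbb R^d)$. By approximation this extends to $\phi\in C_b^2$. Its occupation measure is $m_X(B)=\mathbb E\int_0^\tau1_B(X_s)\,ds$.

We call $K$ **reachable** (in $D$) if some stopped solution satisfies
$$X_0\in U\ \text{a.s.},\qquad m_X(U^c)=0,\qquad \mathbb P(X_\tau\in K)>0 .$$
We call $K$ **diffusely reachable** if such a solution exists with $m_X\ll dx$.

For a finite measure $m\ge0$ on $U$, consider the following statement.

> **(B)** For all $q,\lambda$: if $\mu:=-\mathcal L^*m+qm+\lambda\ge0$ in $\mathcal D'(U)$, then $\mu$ has finite mass near $K$, and $-\mathcal L^*m+qm+\lambda=\mu+\sigma$ in $\mathcal D'(D)$ for a finite measure $\sigma\ge0$ on $K$.

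**Theorem 5.**

1. *(B) holds for all finite $m$ if and only if $K$ is not reachable.*
2. *(B) holds for all finite $m\ll dx$ if and only if $K$ is not diffusely reachable.*
3. *Suppose that for every $\kappa\ge0$ there is $0\le\psi\in C_c^\infty(D)$ with $\mathcal L\psi\ge1+\kappa\psi$ near $K$. Then in the "if" parts it suffices that $m$ be admissible and finite outside every neighbourhood of $K$. The inequality in (B) forces such an $m$ to be finite.*

The proof turns the local inequality into a stationary Fokker–Planck equation on $\mathbb R^{d+1}$, to which a superposition principle applies. Compactifying before applying such a principle is an idea of Ambrosio, Colombo and Figalli [2]. Absorbing singular terms by a time change appears in Kurtz and Stockbridge [11]; see also [1].

## 2. The key inequality

We use the following special case of the theorem of Röckner, Xie and Zhang [16, Theorem 1.5].

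**Superposition principle.** *Let $\mathcal G$ be an operator of the form* (3) *on $\mathbb R^n$, with bounded Borel characteristics and jumps of bounded size. Let $\pi$ be a probability measure with $\int\mathcal Gg\,d\pi=0$ for all $g\in C_c^\infty$. Then there is a càdlàg process $Y$ such that $Y_t$ has law $\pi$ for every $t$, and $g(Y_t)-\int_0^t\mathcal Gg(Y_s)ds$ is a martingale for every $g\in C_c^\infty$.*

All filtrations are taken right-continuous and complete.

**Proposition 6.** *Let $m$ be admissible, and let $\mathcal L^*m=\lambda_1-\mu_1$ in $\mathcal D'(U)$, where $\lambda_1,\mu_1\ge0$ are Radon measures on $U$. Assume that:*

* *$K$ is not reachable, or $m\ll dx$ and $K$ is not diffusely reachable;*
* *$(1-\mathcal L\psi)^+\in L^1(m)$ for some $\psi\in C_c^\infty(\mathbb R^d)$.*

*Let $0\le\eta\in C_c^\infty(D)$. If the measure $(\mathcal L\eta)\,m-\eta\lambda_1$ on $U$ has finite negative part, then its total mass is at most $0$.*

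**Proof.** Put $M=m+\lambda_1$, which we may assume is nonzero. Let $\theta:U\to[0,1]$ be a Borel version of $dm/dM$. For $x\in U$ set
$$k(x,dy)=\theta(x)1_{U^c}(y)N(x,dy)+(1-\theta(x))\,\delta_x(dy).$$
Its total mass $k(x)$ is locally bounded on $U$.

*Step 1: an embedding that is flat at $\partial U$.* For every compact $S\subset U$ there is $C_S\ge1$ such that
$$\int|\mathcal L\phi|\,dm+\int|\phi|\,d\mu_1+\int|\phi|(1+k)\,dM\le C_S\|\phi\|_{C^2}\tag{4}$$
for all smooth $\phi$ supported in $S$. To bound the first term, take $0\le\vartheta\in C_c^\infty(U)$ equal to $1$ on $S$. Then $|\mathcal L\phi|\le C\|\phi\|_{C^2}$ on $\operatorname{supp}\vartheta$, and $|\mathcal L\phi|\le\|\phi\|_\infty\mathcal L\vartheta$ elsewhere.

Choose $0\le\chi_j\in C_c^\infty(U)$, with supports $S_j$, such that the sets $\{\chi_j>0\}$ cover $U$. Scale them so that $\sum_jC_{S_j}\|\chi_j\|_{C^2}\le1$. Then $\chi=\sum_j\chi_j$ is $C^2$, satisfies $0\le\chi\le1$, and is positive exactly on $U$. Define
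$$F(x)=\chi(x)\,(x,1)\in\mathbb R^{d+1},$$
and define $F_n$ in the same way from $\sum_{j\le n}\chi_j$.

Let $g\in C^\infty(\mathbb R^{d+1})$ with $g(0)=0$. The function $g\circ F_n-g\circ F_{n-1}$ is smooth, is supported in $S_n$, and has $C^2$ norm at most $C_g\|\chi_n\|_{C^2}$. Summing over $n$ and using (4) gives $\mathcal L(g\circ F)\in L^1(m)$ and
$$\int\mathcal L(g\circ F)\,dm=\int g\circ F\,d\lambda_1-\int g\circ F\,d\mu_1 .\tag{5}$$
By (4) we also have $\chi\in L^1(\mu_1+(1+k)M)$.

*Step 2: a stationary equation.* Write $\xi=(\xi',\xi_{d+1})\in\mathbb R^{d+1}$. For $x\in U$ and $y\in\mathbb R^d$ set
$$J(x,y)=\chi(x)\Big(\frac y{1+|y|},-1\Big),\qquad E_+=F(U),\qquad E_-=\{|\xi'|<-\xi_{d+1}\le1\}.$$
Then $J(x,y)\in E_-$. Informally, $F(x)$ is a particle moving at $x$, and $J(x,y)$ is a particle that has been stopped at $y$.

Define $p(\xi)=\xi'/\xi_{d+1}$ if $\xi_{d+1}>0$, $p(\xi)=\xi'/(|\xi_{d+1}|-|\xi'|)$ on $E_-$, and $p=0$ elsewhere. Then $p(F(x))=x$ and $p(J(x,y))=y$. For $x\in U$ put
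$$H_xg=\theta(x)\mathcal L(g\circ F)(x)-(1-\theta(x))\big(g(F(x))-g(0)\big)+\int\big(g(J(x,y))-g(0)\big)k(x,dy).$$

By the chain rule, $H_x$ has the form (3) at the point $F(x)$. Its diffusion matrix is $\tilde a=\theta\,DF\,a\,DF^{T}$, and its jump measure is
$$n_x=\theta(x)F_*\big(N(x,\cdot)|_U\big)+J(x,\cdot)_*k(x,\cdot)\ \ge0 .$$
Indeed, the last term of $H_x$ redirects to $E_-$ exactly those jumps that the first two terms send to $0$.

All these jumps land in a fixed bounded set. When they are fully compensated, the drift of $H_x$ is $v=(H_x\xi_i)_i$, and
$$\operatorname{tr}\tilde a+\int|\xi-F(x)|^2n_x(d\xi)=H_x|\xi|^2-2F(x)\cdot v .$$
Hence $H_x/w(x)$ has characteristics bounded uniformly in $x$, where
$$w(x)=\chi(x)+\sum_i|H_x\xi_i|+\big|H_x|\xi|^2\big|>0 .$$
By Step 1, $c_0:=\int w\,dM$ is finite.

Now define
$$\mathcal Gg(\xi)=\begin{cases}H_xg/w(x),&\xi=F(x)\in E_+,\\ (g(0)-g(\xi))/|\xi_{d+1}|,&\xi\in E_-,\\ \int_U(g\circ F-g(0))\,d\mu_1,&\xi=0,\end{cases}$$
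and $\mathcal Gg=0$ elsewhere. We have $|\xi|\le2|\xi_{d+1}|$ on $E_-$, and $\int|F|\,d\mu_1<\infty$. So $\mathcal G$ has bounded Borel characteristics and bounded jumps.

The measure
$$\pi=F_*(wM)+J_*\big(\chi(x)\,k(x,dy)M(dx)\big)+\delta_0$$
is finite. Let $g$ be smooth. Since $\mathcal G$ annihilates constants, we may assume $g(0)=0$. Put $I=\iint g(J(x,y))\,k(x,dy)M(dx)$. The three parts of $\pi$ contribute to $\int\mathcal Gg\,d\pi$ the amounts
$$\int\mathcal L(g\circ F)\,dm-\int g\circ F\,d\lambda_1+I,\qquad -I,\qquad\int g\circ F\,d\mu_1 .$$
Their sum is $0$ by (5).

*Step 3: the process.* Apply the superposition principle to the normalization of $\pi$, and condition on $\{Y_0\in E_+\}$. From now on $\mathbb P$ denotes the conditioned law. The martingale property is preserved, and for Borel $B\subset U$,
$$\mathbb P(Y_t\in F(B))\le c_0^{-1}\int_Bw\,dM,\quad\text{with equality at }t=0.\tag{6}$$
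The set $E_+\cup\{0\}=F(\overline U)$ is compact. By right-continuity, almost surely $Y_t\in E_+$ at all times at which $Y_t^{d+1}>0$. Let
$$\zeta_n=1\wedge\inf\{t\ge0:Y_t^{d+1}<1/n\},\qquad\zeta=\lim_n\zeta_n .$$
Then $\zeta>0$ a.s., and $Y_t\in E_+$ for $t<\zeta$.

Let $g$ be bounded and Borel, and smooth on $\{\xi_{d+1}>0\}$. The same formula defines $\mathcal Gg$ on $E_+$, and
$$g(Y_{t\wedge\zeta_n})-\int_0^{t\wedge\zeta_n}\mathcal Gg(Y_s)\,ds\quad\text{is a martingale.}\tag{7}$$
To see this, write $g$ as a $C_c^\infty$ function plus a bounded Borel function vanishing on a closed neighbourhood $O$ of the compact set $E_+\cap\{\xi_{d+1}\ge1/n\}$. At points of this compact set, $\mathcal G$ acts as a bounded kernel on functions vanishing on $O$. So (7) passes from $C_c^\infty(O^c)$ to all such functions by the monotone class theorem.

*Step 4: a stopped solution.* For $\phi\in C_c^\infty(\mathbb R^d)$, direct substitution gives $H_x(\phi\circ p)=\theta(x)\mathcal L\phi(x)$. Define the clock
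$$\Lambda_t=\int_0^{t\wedge\zeta}(\theta/w)(p(Y_s))\,ds .$$
It satisfies $\Lambda_{\zeta_n}\le n$, because $w\ge\chi$. By (7),
$$\phi(p(Y_{t\wedge\zeta_n}))-\int_0^{t\wedge\zeta_n}\mathcal L\phi(p(Y_s))\,d\Lambda_s\tag{8}$$
is a martingale. By (6), for Borel $f\ge0$,
$$\mathbb E\int_0^1f(p(Y_s))\,d\Lambda_s\le c_0^{-1}\int f\,dm .\tag{9}$$
Take $\phi=\psi$ in (8) and use $1\le\mathcal L\psi+(1-\mathcal L\psi)^+$. Letting $n\to\infty$ gives
$$\mathbb E\Lambda_1\le2\|\psi\|_\infty+c_0^{-1}\int(1-\mathcal L\psi)^+dm<\infty .$$
So for each $\phi$, the martingales (8) are dominated by a single integrable variable.

Consider the event that $\zeta_n<\zeta$ for all $n$. By Doob's upcrossing inequality, $\phi(p(Y_t))$ converges a.s. on this event as $t\uparrow\zeta$. Taking $\phi$ equal to each coordinate on $\overline U$ shows that $p(Y_t)$ converges. On the complementary event, $\zeta_n$ is eventually constant. Therefore
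$$\Xi_t=\lim_np(Y_{t\wedge\zeta_n})$$
is an adapted càdlàg process, constant after $\zeta$. Moreover, $\phi(\Xi_t)-\int_0^t\mathcal L\phi(\Xi_s)\,d\Lambda_s$ is a uniformly integrable martingale.

Put $T_r=1\wedge\inf\{t:\Lambda_t>r\}$, $X_r=\Xi_{T_r}$ and $\tau=\Lambda_1$. Then $\{\tau\le r\}=\{T_r=1\}$ and
$$\int_0^{T_r}f(\Xi_s)\,d\Lambda_s=\int_0^{r\wedge\tau}f(X_s)\,ds .$$
By optional stopping, $(X,\tau)$ is a stopped solution for the filtration $(\mathcal F_{T_r})$. It has $X_\tau=\Xi_1$, and $m_X\le m/c_0$ by (9).

Since $\Lambda_{T_0}=0$, optional stopping for $\phi$ and $\phi^2$ gives $\mathbb E(\phi(\Xi_{T_0})-\phi(\Xi_0))^2=0$. Hence $X_0=\Xi_0\in U$. The hypothesis on $K$ now yields
$$\Xi_1\notin K\quad\text{a.s.}\tag{10}$$

*Step 5: the inequality.* Let $g=\eta\circ p$ on $\{\xi_{d+1}>0\}$, let $g=(\eta1_K)\circ p$ on $E_-$, and let $g=0$ elsewhere. Since $\eta1_{U^c}=\eta1_K$,
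$$H_xg=\theta(x)\mathcal L\eta(x)-(1-\theta(x))\eta(x)=:h(x).$$
Thus $hM=(\mathcal L\eta)m-\eta\lambda_1$, and $h^-\in L^1(M)$ by assumption.

Fix $0<t<1$. We claim that $g(Y_{t\wedge\zeta_n})\to\eta(\Xi_t)1_{t<\zeta}$ a.s. This is clear if $t<\zeta$. If $\zeta\le t$, then $Y^{d+1}_{\zeta_n}\le1/n$ for all $n$, and there are two cases.

* If $\zeta_n=\zeta$ eventually, then $Y_\zeta^{d+1}\le0$. Hence $0\le g(Y_\zeta)\le(\eta1_K)(\Xi_1)=0$ by (10).
* Otherwise $\chi(\Xi_{\zeta_n})\le1/n$ for all $n$, so $\Xi_1\notin U$. By (10), $\Xi_1\notin D$. Hence $g(Y_{\zeta_n})=\eta(\Xi_{\zeta_n})\to0$.

By (6) we can write $\mathbb P(\Xi_s\in dx,\ s<\zeta)=c_0^{-1}\rho_s\,w\,dM$ with $0\le\rho_s\le1$ and $\rho_0=1$. Take expectations in (7) and let $n\to\infty$, using monotone convergence for $h^+$ and $h^-$. This gives
$$\int_0^t\!\int h\rho_s\,dM\,ds=\int\eta\,(\rho_t-1)\,w\,dM\le0 .$$
As $s\to0$, we have $\int(1-\rho_s)w\,dM=c_0\mathbb P(\zeta\le s)\to0$. Fatou's lemma therefore gives $\liminf_{s\to0}\int h\rho_s\,dM\ge\int h\,dM$. Dividing the last display by $t$ and letting $t\to0$, we obtain $\int h\,dM\le0$. ∎

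## 3. Proof of Theorem 5

*Sufficiency.* Let $\kappa=\sup|q|$. On $U$ put
$$\lambda_1=\kappa m+\lambda^+,\qquad\mu_1=\mu+(\kappa-q)m+\lambda^- ,$$
so that $\mathcal L^*m=\lambda_1-\mu_1$.

In the situation of part 3, apply Proposition 6 with $\eta=\psi$. Its integrability hypotheses hold because $\mathcal L\psi-\kappa\psi\ge1$ near $K$ and $m$ is finite elsewhere. We get
$$\int(\mathcal L\psi-\kappa\psi)\,dm\le\int\psi\,d\lambda^+<\infty,$$
so $m$ is finite.

Now let $m$ be finite. Proposition 6 applies, with $\psi=0$, to every $0\le\eta\in C_c^\infty(D)$. It says that $-\mathcal L^*m+\lambda_1$ is a nonnegative distribution on $D$, and hence a Radon measure on $D$. Its restriction to $U$ is $\mu_1\ge\mu$, so $\mu$ has finite mass near $K$. Taking $\sigma$ to be its restriction to $K$ gives (B).

*Necessity.* Let $(X,\tau)$ witness reachability. Take $m=m_X$, $q=0$ and $\lambda=\operatorname{Law}(X_\tau)|_U$. Optional stopping gives
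$$-\mathcal L^*m+\lambda=\operatorname{Law}(X_0)-\operatorname{Law}(X_\tau)|_K\quad\text{in }\mathcal D'(D).\tag{11}$$
The right side is nonnegative on $U$ and gives $K$ negative mass, so (B) fails. In the diffuse case, $m\ll dx$. ∎

## 4. Proof of Theorem 1

From now on $\mathcal L=A^*+b\cdot\nabla$.

**Lemma 7.** *Let $b$ be bounded and Borel. Suppose that $K$ is Lebesgue null and not diffusely reachable. Then a supersolution $u$ off $K$ extends across $K$, provided $u\in L^1_{loc}(D)$ or* (N) *holds.*

**Proof.** Fix an open set $V$ with $K\subset V\Subset D$. Then $K$ is not diffusely reachable in $V$. The measure $m=u1_{V\setminus K}\,dx$ is admissible on $V\setminus K$ and finite outside every neighbourhood of $K$.

Put $f_\pm(y)=\int(u^\pm1_{V^c})(y+z)\,\nu(dz)$. By Tonelli's theorem,
$$\int_{V^c}u^\pm A^*\phi\,dx=\int\phi f_\pm\,dy\qquad\text{for }0\le\phi\in C_c^\infty(V).$$
Hence $f_+\in L^1_{loc}(V\setminus K)$, $f_-\in L^1_{loc}(V)$, and
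$$-\mathcal L^*m+qm+(\lambda+f_-)=\mu+f_+\ge0\quad\text{in }\mathcal D'(V\setminus K).\tag{12}$$

Under (N) we construct the function required in Theorem 5(3). Choose $\delta\in(0,1)$ and $0\le\vartheta\in C_c^\infty(V)$ equal to $1$ within distance $2\delta$ of $K$. By (N) there is a unit vector $e$ with $Qe\cdot e>0$ or $\nu\{|z|<\delta,\ z\cdot e<0\}>0$. Let $\psi(x)=\vartheta(x)\exp(R\,x\cdot e)$. Within distance $\delta$ of $K$,
$$\frac{\mathcal L\psi}{\psi}\ge\frac{R^2}2Qe\cdot e+\int_{|z|<\delta}\big(\exp(-Rz\cdot e)-1+Rz\cdot e\big)\nu(dz)-C_\delta(1+R).$$
The right side tends to $\infty$ as $R\to\infty$. So for large $R$, a large multiple of $\psi$ satisfies $\mathcal L\psi\ge1+\kappa\psi$ near $K$.

In either case Theorem 5 applies to (12). It shows that $m$, $\mu$ and $f_+\,dy$ are finite near $K$. It follows that $uA^*\phi\in L^1$ for $\phi\in C_c^\infty(V)$, and that (1) holds in $\mathcal D'(V)$. A partition of unity for $D=V\cup U$ completes the proof. ∎

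Now let $b$ have Lipschitz constant $\ell$. For every path of $Z$, Gronwall's lemma shows that $\Phi_t$, $\Phi_{t-}$, $\Psi_t$ and $\Psi_{t-}$ are bi-Lipschitz homeomorphisms of $\mathbb R^d$, with constant $e^{\ell t}$. The set $K$ is null, and $Z$ has countably many jump times. Consequently:

> (∗) For every path of $Z$ and a.e. $x$, none of $\Phi_t(x),\Phi_{t-}(x),\Psi_t(x),\Psi_{t-}(x)$ lies in $K$ at a jump time $t$.

**Lemma 8.** *A compact null set $K$ is essentially polar if and only if it is not diffusely reachable.*

**Proof.** We first show that $K$ is essentially polar for $\Phi$ if and only if it is so for $\Psi$. Fix $T>0$. The process $\tilde Z_t=Z_{T-}-Z_{(T-t)-}$ has the law of $Z$ on $[0,T]$. The dual flow driven by it satisfies
$$\tilde\Psi_t(\Phi_{T-}(x))=\Phi_{(T-t)-}(x).$$
By (∗), for a.e. $x$ the path $\Phi_\cdot(x)$ meets $K$ during $[0,T]$ exactly when $\tilde\Psi_\cdot(\Phi_{T-}(x))$ does. Since $\Phi_{T-}$ and its inverse preserve null sets, Fubini's theorem gives the equivalence.

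Suppose that $K$ is essentially polar. Let $(X,\tau)$ be a stopped solution with $X_0\in U$ and $m_X\ll dx$. By [8, II.2.42], the semimartingale $X_t-X_0-\int_0^{t\wedge\tau}b(X_s)ds$ has the characteristics of $-Z$, stopped at $\tau$. Continue it after $\tau$ with the increments of an independent copy of $-Z$. By [8, II.4.19], the result is a Lévy process for the enlarged filtration. Thus, up to time $\tau$, $X$ follows a copy of the flow $\Psi$.

Let $B_0$ be a Borel null set containing all points from which $\Psi$ hits $K$ with positive probability. Since $m_X(B_0)=0$, we have $\mathbb P(r<\tau,X_r\in B_0)=0$ for a.e. $r>0$. For these $r$, the Markov property gives $\mathbb P(r<\tau,X_\tau\in K)=0$. Letting $r\downarrow0$ and using $X_0\notin K$, we get $\mathbb P(X_\tau\in K)=0$.

Conversely, suppose that $K$ is not essentially polar. Let $X_t=\Psi_t(X_0)$, where $X_0$ is independent of $Z$ and has a positive density. Every $X_t$ then has a density. The entrance time $T_K$ of $K$ is a.s. positive, and it is finite with positive probability. By (∗), $X$ is a.s. continuous at $T_K$.

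Hence there is a rational $r$ such that, with positive probability, $r<T_K<r+1$ and $X_t\in U$ for all $t\in[r,T_K)$. Condition on $X_r\in U$, shift time by $r$, and stop on leaving $U$ or at time $1$. This shows that $K$ is diffusely reachable. ∎

Lemmas 7 and 8 give the implication 1⇒2 of Theorem 1 and its last sentence. If statement 1 fails, then Lemma 8 and (11) provide an integrable supersolution, the density of $m_X$, that does not extend across $K$. ∎

## 5. Proof of Theorem 2

As $r\to0$, the characteristic exponent of $r^{-1}Z_{r^2t}$ converges to $\frac12Q\xi\cdot\xi$. So these processes converge in law to a possibly degenerate Brownian motion [8, VII.3.6]. For every $R>0$ it follows that
$$\liminf_{r\to0}\mathbb P(\Omega_{R,r})>0,\qquad\text{where }\ \Omega_{R,r}=\Big\{\sup_{t\le Rr^2}|Z_t|<r\Big\}.\tag{13}$$
If $Rr\|b\|_\infty\le1$, then on $\Omega_{R,r}$ we have $|\Phi_t(y)-y|<2r$ for all $y$ and all $t\le Rr^2$. Fix $T>0$ and put $L=e^{\ell(T+1)}$.

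*Step 1: $\mathcal H^{d-2}$-null sets.* By the strong Markov property and (13) with $R=1$, for small $r$,
$$c\,r^2\,\mathbb P\big(\Phi_t(x)\in\overline B(y,r)\text{ for some }t\le T\big)\le\mathbb E\int_0^{T+1}1_{B(y,3r)}(\Phi_t(x))\,dt .$$
The integral of the right side over $x$ is at most $(T+1)L^d|B(y,3r)|$. So the integral over $x$ of the hitting probability is at most $C_Tr^{d-2}$. A covering argument shows that $\mathcal H^{d-2}$-null sets are essentially polar.

*Step 2: sets of finite measure.* Let $S$ be a Borel set with $\mathcal H^{d-2}(S)<\infty$, and let $\varrho=\mathcal H^{d-2}|_S$. By the density theorem [15, Theorem 6.2],
$$\limsup_{r\to0}r^{2-d}\varrho(B(y,r))>0\tag{14}$$
for $\varrho$-a.e. $y$. By inner regularity and Step 1, it suffices to treat a compact set $S'\subset S$ at every point of which (14) holds.

Define the random finite measure
$$\Pi(B)=\int_0^{T+1}\varrho(\Phi_t(B))\,dt .$$
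Fix $x$, and let $T'$ be the entrance time of $\Phi_\cdot(x)$ into $S'$. We claim that
$$\limsup_{r\to0}r^{-d}\,\Pi(B(x,r))=\infty\quad\text{a.s. on }\{T'\le T\}.\tag{15}$$

Condition on $\mathcal F_{T'}$. This fixes the point $y=\Phi_{T'}(x)\in S'$, and $Z'=Z_{T'+\cdot}-Z_{T'}$ is an independent copy of $Z$. By (14), choose $c>0$ and rationals $r_j\downarrow0$, depending measurably on $y$ alone, with $\varrho(B(y,r_j))\ge c\,r_j^{d-2}$.

Fix $R\in\mathbb N$. By (13), with positive probability $\Omega_{R,r_j}$ occurs for $Z'$ for infinitely many $j$. By Blumenthal's zero-one law, this probability is $1$. For such $j$ large and all $t\in[T',T'+Rr_j^2]$,
$$B(y,r_j)\subset B(\Phi_t(x),3r_j)\subset\Phi_t\big(B(x,3Lr_j)\big).$$
Therefore $\Pi(B(x,3Lr_j))\ge cRr_j^d$. Since $R$ is arbitrary, (15) follows.

On the other hand, a finite measure has finite upper derivative at Lebesgue-a.e. point. By Fubini's theorem and (15), $\mathbb P(T'\le T)=0$ for a.e. $x$. Thus $S'$ is essentially polar. Countable unions of essentially polar sets are essentially polar, which completes the proof. ∎

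## 6. Proof of Theorem 3

Condition (N) holds and $K$ is null. By Lemma 7, it suffices to show that $K$ is not reachable. We use the heat kernel transported along the drift, as in the parametrix method of Knopova and Kulik [10].

Let $p_v$ be the heat kernel of $A$. It satisfies the standard bounds (see [5])
$$p_v(x)\asymp\frac v{(|x|+v^{1/\alpha})^{d+\alpha}},\qquad|\nabla p_v(x)|\le C_0\frac{|x|}{(|x|+v^{1/\alpha})^2}\,p_v(x).$$
Put $\bar\alpha=\max(1,\alpha)$, and choose $\varepsilon>0$ with $\dim_HK<d-\bar\alpha-\alpha\varepsilon$. Fix a stopped solution $(X,\tau)$ and times $0<t_0<t_1$.

Let $y\in\mathbb R^d$, $0<r\le1$ and $T\in[t_0,t_1+1]$. If $\alpha>1$, let $\Gamma_t\equiv y$. If $\alpha\le1$, then $b$ is continuous, and Peano's theorem gives a $C^1$ curve with $\dot\Gamma=b(\Gamma)$ and $\Gamma_T=y$. In both cases,
$$|b(x)-\dot\Gamma_t|\le C_0^{-1}\big(\varepsilon|x-\Gamma_t|^{1-\alpha}+C_1|x-\Gamma_t|\big)\qquad(x\ne\Gamma_t),$$
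with $C_1$ independent of $y$, $r$ and $T$. This follows from the boundedness of $b$, together with (2) when $\alpha\le1$. The gradient bound then gives
$$|b(x)-\dot\Gamma_t|\,|\nabla p_v(x-\Gamma_t)|\le(\varepsilon/v+C_1)\,p_v(x-\Gamma_t).$$

Consequently the function
$$W(t,x)=e^{C_1v}v^\varepsilon p_v(x-\Gamma_t),\qquad v=T-t+r^\alpha,$$
which lies in $C_b^{1,2}([0,T]\times\mathbb R^d)$, satisfies $(\partial_t+\mathcal L)W\le0$. By Itô's formula,
$$\mathbb E\,W(\tau\wedge T,X_{\tau\wedge T})\le\sup_xW(0,x)\le C,$$
with $C$ independent of $y$, $r$ and $T$.

Consider the event $\{T-r^{\bar\alpha}\le\tau\le T,\ |X_\tau-y|\le r\}$. On it, at time $\tau$, we have $r^\alpha\le v\le2r^\alpha$ and $|X_\tau-\Gamma_\tau|\le(1+\|b\|_\infty)r$. Hence $W(\tau,X_\tau)\ge c\,r^{\alpha\varepsilon-d}$, and the event has probability at most $Cr^{d-\alpha\varepsilon}$. Summing over $O(r^{-\bar\alpha})$ values of $T$ gives
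$$\mathbb P\big(t_0\le\tau\le t_1,\ |X_\tau-y|\le r\big)\le Cr^{\,d-\bar\alpha-\alpha\varepsilon}.$$
Since $\mathcal H^{d-\bar\alpha-\alpha\varepsilon}(K)=0$, it follows that $\mathbb P(t_0\le\tau\le t_1,\ X_\tau\in K)=0$. Letting $t_0\to0$ and $t_1\to\infty$ shows that $K$ is not reachable. ∎

## 7. Proof of Theorem 4

**Lemma 9.** *Let $m\ge0$ be a finite measure and $\gamma\ge0$ a Radon measure on $V$. If $qm-\mathcal L^*m\ge\gamma$ in $\mathcal D'(V)$, then $m\ge G_V\gamma$.*

**Proof.** First let $q$ be a constant $\kappa>\ell$. Take $f,\vartheta\in C_c^\infty(V)$ with $f\ge0$ and $0\le\vartheta\le1$, and set
$$\phi(x)=\mathbb E\int_0^\infty e^{-\kappa t}f(\Psi_t(x))\,\inf_{s\le t}\vartheta(\Psi_s(x))\,dt .$$
This function is nonnegative, vanishes outside $\operatorname{supp}\vartheta$, and is Lipschitz because $\kappa>\ell$. By the Markov property,
$$\phi(x)\le\mathbb E\int_0^tf(\Psi_s(x))\,ds+e^{-\kappa t}\,\mathbb E\phi(\Psi_t(x)).$$
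Replace $x$ by $x-y$, and average over $y$ against a mollifier supported in $B(0,\epsilon)$. Use the bound $|\Psi_t(x-y)-\Psi_t(x)+y|\le|y|(e^{\ell t}-1)$, divide by $t$, and let $t\to0$. For the mollified functions we obtain
$$(\kappa-\mathcal L)\phi_\epsilon\le f_\epsilon+\epsilon\,\ell\operatorname{Lip}(\phi).$$
Testing the hypothesis with $\phi_\epsilon$ and letting $\epsilon\to0$ gives $\int\phi\,d\gamma\le\int f\,dm$.

Now let $\vartheta\uparrow1_V$, with $\vartheta=1$ on relatively compact open sets that exhaust $V$. By quasi-left-continuity, the exit times of these sets increase to $\tau_V$. Hence $\int f\,dG_V\gamma\le\int f\,dm$.

For general $q$, take $\kappa>\max(\ell,\sup q)$, and write $G^\kappa$ for the Green operator with constant potential $\kappa$. The first case gives $m\ge G^\kappa(\gamma+(\kappa-q)m)$. Iterating,
$$m\ge\sum_{n\ge0}\big(G^\kappa(\kappa-q)\big)^nG^\kappa\gamma .$$
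By the Markov property, the $n$-th term is the occupation measure up to $\tau_V$ with weight $e^{-\kappa t}\big(\int_0^t(\kappa-q)(\Psi_s)ds\big)^n/n!$. The sum is therefore $G_V\gamma$. ∎

If $G_V\gamma$ is finite, Dynkin's formula gives $\mathcal PG_V\gamma=\gamma$ in $\mathcal D'(V)$. Indeed, the term at time $t$ in that formula is integrable in $t$, so it tends to $0$ along a sequence $t\to\infty$.

Let $m=u1_V\,dx+G_V\lambda^+$. Since $u\ge0$ outside $V$, identity (1) gives
$$qm-\mathcal L^*m\ge\mu+\sigma+\lambda^-\quad\text{in }\mathcal D'(V).$$
By Lemma 9, $G_V(\mu+\sigma+\lambda^-)$ is finite, and
$$h:=u\,dx+G_V\lambda^+-G_V(\mu+\sigma+\lambda^-)\ge0 .$$
Finally, $\mathcal Ph=0$ in $\mathcal D'(V)$ by (1). ∎

## 8. Sharpness

**Automatic integrability can fail without (N).** Take $A=0$, $b(x)=-x$ in $D=B(0,1)$, and $u=|x|^{-d}$. The origin is essentially polar and $\operatorname{div}(bu)=0$ away from it, but $u\notin L^1_{loc}(D)$.

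**The exponent $d-2$ in Theorem 2 cannot be raised.** For $A=\Delta$ and $b=0$, compact sets of larger dimension have positive capacity, so they are not essentially polar.

**In (2), $o$ cannot be replaced by $O$.** Let $d\ge2$ and $\alpha\le1$. Take $u=|x|^{\alpha-d}$ and the Hardy-type drift $b(x)=-Rx|x|^{-\alpha}$, cut off smoothly outside $D=B(0,1)$. The left side of (2) is $O(r^{1-\alpha})$. Since $bu=-Rx|x|^{-d}$ in $D$,
$$(-\Delta)^{\alpha/2}u+\operatorname{div}(bu)=\big(c_{d,\alpha}-R\,|\mathbb S^{d-1}|\big)\delta_0\quad\text{in }\mathcal D'(D),$$
where $c_{d,\alpha}>0$. For large $R$ the coefficient is negative, so $u$ does not extend across $\{0\}$.

**The dimension threshold in Theorem 3 cannot be raised.** Let $d\ge2$. For $\alpha\ge1$ take $b=0$. Compact sets of dimension greater than $d-\alpha$ have positive Riesz capacity, so they are not essentially polar.

For $\alpha<1$ take $b=e_1$. Then $\int_{\mathbb R}\operatorname{Re}\,(1+|\xi|^\alpha+i\xi)^{-1}d\xi<\infty$. By Kesten's criterion [3, Chapter II], points are not essentially polar for the first coordinate of $\Phi$. By translation invariance, no $(d-1)$-dimensional disc in $\{x_1=0\}$ is essentially polar.

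In both cases, Theorem 1 shows that extension fails across such null sets.

## References

1. S. Almi, R. Rossi, G. Savaré, *The superposition principle for the continuity equation with singular flux*, preprint (2025).
2. L. Ambrosio, M. Colombo, A. Figalli, *On the Lagrangian structure of transport equations: the Vlasov–Poisson system*, Duke Math. J. 166 (2017); arXiv:1412.3608.
3. J. Bertoin, *Lévy Processes*, Cambridge University Press, 1996.
4. M. Bôcher, *Singular points of functions which satisfy partial differential equations of the elliptic type*, Bull. Amer. Math. Soc. 9 (1903).
5. K. Bogdan, T. Jakubowski, *Estimates of heat kernel of fractional Laplacian perturbed by gradient operators*, Comm. Math. Phys. 271 (2007).
6. H. Brezis, P.-L. Lions, *A note on isolated singularities for linear elliptic equations*, Adv. Math. Suppl. Stud. 7A (1981).
7. K. Dunst, T. Klimsiak, *Isolated singularities and measure data problems for semilinear equations driven by stable Lévy operators*, arXiv:2607.27954.
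8. J. Jacod, A. N. Shiryaev, *Limit Theorems for Stochastic Processes*, 2nd ed., Springer, 2003.
9. T. Klimsiak, *Bôcher type theorem for elliptic equations with drift perturbed Lévy operator*, arXiv:2503.03354.
10. V. Knopova, A. Kulik, *Parametrix construction of the transition probability density of the solution to an SDE driven by α-stable noise*, Ann. Inst. H. Poincaré Probab. Statist. 54 (2018).
11. T. G. Kurtz, R. H. Stockbridge, *Stationary solutions and forward equations for controlled and singular martingale problems*, Electron. J. Probab. 6 (2001).
12. C. Li, C. Liu, Z. Wu, H. Xu, *Non-negative solutions to fractional Laplace equations with isolated singularity*, Adv. Math. 373 (2020).
13. C. Li, L. Wang, J. Xie, *Asymptotic expansions of the fundamental solution for a mixed local–nonlocal operator*, arXiv:2609.01403.
14. C. Li, Z. Wu, H. Xu, *Maximum principles and Bôcher type theorems*, Proc. Natl. Acad. Sci. USA 115 (2018).
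15. P. Mattila, *Geometry of Sets and Measures in Euclidean Spaces*, Cambridge University Press, 1995.
16. M. Röckner, L. Xie, X. Zhang, *Superposition principle for non-local Fokker–Planck–Kolmogorov operators*, Probab. Theory Related Fields 178 (2020); arXiv:1910.11022.
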